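\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mmod}[1]{\,(\mathrm{mod}\,#1)}

\begin{document}

\title[The least prime in a progression under GLH]{A short proof of a conditional bound for the least prime in an arithmetic progression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bruna's theorem that the generalized Lindel\"of hypothesis places a prime $p\leq q^{2+\varepsilon}$ in every reduced class to a large modulus $q$.
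The proof uses no zero-density estimate, no zero repulsion and no explicit formula.
\end{abstract}

\maketitle

\section{Introduction}

For $(a,q)=1$, denote by $P(a,q)$ the smallest prime in the class $a$ modulo $q$.
Linnik \cite{Lin} showed that $P(a,q)\ll q^{L}$ for some absolute $L$, and the generalized Riemann hypothesis allows any $L>2$.
Bruna \cite{Bru} recently reached the same exponents from the generalized Lindel\"of hypothesis, taken in the following form.

\begin{conj}[GLH]
For each $\varepsilon>0$, the bound $L(s,\chi)\ll_{\varepsilon}(q(1+|t|))^{\varepsilon}$ holds for all Dirichlet characters $\chi\pmod q$ and all $s=\sigma+it$ with $\sigma\geq 1/2$ and $|s-1|\geq 1/2$.
\end{conj}

In this note we give a simpler proof of that result, including its assertion about effectivity.

\begin{thm}[Bruna]\label{main}
Assume GLH and let $\varepsilon>0$.
There is a number $q(\varepsilon)$ such that $P(a,q)\leq q^{2+\varepsilon}$ whenever $q\geq q(\varepsilon)$ and $(a,q)=1$.
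If $\varepsilon>1$, then $q(\varepsilon)$ can be computed effectively from the constants in GLH.
\end{thm}

The proof in \cite{Bru} estimates a sum over zeros.
Besides a wide zero-free region, it uses three density estimates: the density hypothesis, Jutila's log-free bound \cite{Jut}, and a sharper bound near $\sigma=1$ adapted from \cite{HB92}.
To handle an exceptional zero it also quotes the Deuring--Heilbronn phenomenon \cite{BGTZ} and Heath-Brown's theorem on $P(a,q)$ in the presence of a Siegel zero \cite{HB90}.

We replace these five results by an identity and an inequality.
The identity is Gallagher's \cite{Gal},
\begin{equation}\label{gallagher}
\frac{L'}{L}=L'M(2-LM)+\frac{L'}{L}(1-LM)^{2},
\end{equation}
in which we take for $M$ a sieve-weighted mollifier of length a little more than $q$.
The first term is entire for non-principal characters, and GLH controls it near $\sigma=1/2$.
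The second stays on the line $\sigma=1+1/\log q$.
There the sum of $|1-LM|^{2}$ over all characters is bounded, while near $s=1$ GLH gives $L'/L=o(\log q)$ with at most two exceptions.
This settles the theorem unless a real character $\chi_{1}$ with $\chi_{1}(a)=1$ has a zero very close to $1$.
In that case we use the pointwise inequality $\Lambda\geq g^{-}-g^{+}*g^{+}$, where $g^{\pm}$ are sifted versions of $1*\chi_{1}$, and apply GLH to one character at a time.
Apart from elementary facts such as Mertens' estimates, we quote only Landau's lemma on logarithmic derivatives, the fundamental lemma of the sieve, and the lower bounds of Dirichlet and Siegel for $L(1,\chi)$.
Siegel's bound is the only ineffective input.

Most of the individual devices have a history.
Gallagher introduced \eqref{gallagher} to prove Bombieri's mean value theorem without density estimates.
Removing logarithms by putting sieve weights into a mollifier goes back to Selberg, Motohashi \cite{Mot} and Jutila \cite{Jut}.
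Bounding one factor pointwise and two in mean square is a feature of several proofs of Linnik's theorem; see \cite{FI23,GHS,Gra}.
Sifting $1*\chi_{1}$ is the standard treatment of an exceptional character \cite[Chapter 24]{FI10}, and our inequality is modelled on the first two terms of Linnik's identity.
Our contribution is to arrange these devices so that GLH gives the exponent $2+\varepsilon$ directly.

Since \cite{Bru} appeared, OpenAI has announced that no Dirichlet $L$-function vanishes in $\sigma>7/8$ \cite{OAa}.
Together with the density hypothesis obtained in \cite{Bru}, this would also give Theorem~\ref{main}, at the price of a far deeper input.
Siegel zeros have also been excluded by a separate argument \cite{OAb,Gra}.
Our proof is independent of these works.
A closing remark explains how the second of them makes $q(\varepsilon)$ effective for every $\varepsilon$.

\subsection*{Notation}

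We assume GLH throughout.
It is enough to treat $0<\varepsilon\leq 2$.
Put $\delta=\varepsilon/20$ if $\varepsilon\leq 1$ and $\delta=(\varepsilon-1)/20$ if $\varepsilon>1$, and set
\[
\LL=\log q,\qquad \sigma_{0}=1+1/\LL,\qquad x=q^{2+\varepsilon},\qquad D=q^{\delta}.
\]
Error terms with a power saving will be compared with
\begin{equation}\label{Delta}
\Delta:=\frac{qD^{7}}{x^{1/2}}=
\begin{cases}
D^{-3}&\text{if }\varepsilon\leq 1,\\
q^{-1/2}D^{-3}&\text{if }\varepsilon>1.
\end{cases}
\end{equation}
A parameter $\eta\geq 1$ will be chosen in \S\ref{sec-proof} in terms of $\varepsilon$.
We always suppose that $q$ is large in terms of $\varepsilon$ and $\eta$, and $o(\cdot)$ refers to $q\to\infty$ with these fixed.
Implied constants may depend on $\varepsilon$ and on the constants in GLH, but never on $a$, $q$ or $\eta$.
Characters are taken modulo $q$, with $\chi_{0}$ the principal one, and zeros are counted with multiplicity.
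We write $*$ for Dirichlet convolution, $\tau_{k}$ for the $k$-fold divisor function, and $\omega(n)$ for the number of distinct primes dividing $n$.

\section{The three ingredients}

\subsection{Zero-free disc}

We start from Landau's lemma.

\begin{lem}[{\cite[Lemma 6.3]{MV}}]\label{landau}
Let $A\geq 1$, and let $F$ be holomorphic on the closed disc $|s-s_{0}|\leq 1$, with $F(s_{0})\neq 0$ and $|F(s)|\leq e^{A}|F(s_{0})|$ there.
Then, for $|s-s_{0}|\leq 2/3$,
\[
\frac{F'}{F}(s)=\sum_{|\rho-s_{0}|\leq 5/6}\frac{1}{s-\rho}+O(A),
\]
where $\rho$ runs over the zeros of $F$ and the implied constant is absolute.
\end{lem}

The first assertion below is a weak form of \cite[Proposition 2.3]{Bru}, for which a brief argument suffices.
The second is deduced from it by the method of \cite[Theorem 11.4]{MV}.

\begin{prop}\label{disc}
The function $\prod_{\chi\neq\chi_{0}}L(s,\chi)$ has at most one zero in the disc $|s-1|\leq\eta/\LL$.
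If there is one, it is a real number $\beta=1-\lambda/\LL<1$ and its character $\chi_{1}$ is real.
Moreover, for every $\chi$ and every $s$ on the line $\sigma=\sigma_{0}$,
\begin{equation}\label{logder}
-\frac{L'}{L}(s,\chi)=\frac{\one_{\chi=\chi_{0}}}{s-1}-\frac{\one_{\chi=\chi_{1}}}{s-\beta}+O\Big(\frac{|s-1|\LL^{2}}{\eta}\Big).
\end{equation}
\end{prop}

Here and later, terms and conditions involving $\chi_{1}$ are omitted if $\beta$ does not exist.

\begin{proof}
Let $\chi\neq\chi_{0}$.
By the maximum principle, the restriction $|s-1|\geq 1/2$ in GLH can be dropped for such $\chi$.
Since $|L(3/2,\chi)|\gg 1$, Lemma~\ref{landau} applies with $s_{0}=3/2$ and $A=o(\LL)$, giving
\begin{equation}\label{partial}
\frac{L'}{L}(s,\chi)=\sum_{\rho}\frac{1}{s-\rho}+o(\LL)\qquad(|s-1|\leq 1/6),
\end{equation}
where $\rho$ runs over the zeros of $L(s,\chi)$ with $|\rho-3/2|\leq 5/6$.

Put $s_{1}=1+4\eta/\LL$.
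Every $1/(s_{1}-\rho)$ has positive real part.
If $|\rho-1|\leq\eta/\LL$, this real part is at least $\LL/(5\eta)$, because $s_{1}-\rho$ lies in the disc with diameter $[3\eta/\LL,5\eta/\LL]$.
Let $n_{\chi}$ be the number of such zeros.
Then
\begin{equation}\label{count}
\frac{n_{\chi}\LL}{5\eta}+o(\LL)\leq\Re\frac{L'}{L}(s_{1},\chi)\leq\Big|\frac{L'}{L}(s_{1},\chi)\Big|\leq-\frac{\zeta'}{\zeta}(s_{1})=\frac{\LL}{4\eta}+O(1),
\end{equation}
so $n_{\chi}\leq 1$.
If $n_{\chi}=n_{\psi}=1$ and $\chi\psi\neq\chi_{0}$, then \eqref{count} for $\chi$, $\psi$ and $\chi\psi$ gives
\begin{align*}
0\leq\sum_{n}\frac{\Lambda(n)}{n^{s_{1}}}|1+\chi(n)+\overline{\psi}(n)|^{2}
&\leq-3\frac{\zeta'}{\zeta}(s_{1})-2\Re\Big(\frac{L'}{L}(s_{1},\chi)+\frac{L'}{L}(s_{1},\psi)+\frac{L'}{L}(s_{1},\chi\psi)\Big)\\
&\leq\Big(\frac{3}{4}-\frac{4}{5}+o(1)\Big)\frac{\LL}{\eta},
\end{align*}
which is absurd.
Hence $n_{\chi}=n_{\psi}=1$ forces $\psi=\overline{\chi}$.
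As $\psi=\chi$ is allowed, a character with $n_{\chi}=1$ is real, and therefore unique.
Its single zero in the disc is real by symmetry, and is less than $1$ since $L(\sigma,\chi)\neq 0$ for $\sigma\geq 1$.

Now let $\sigma=\sigma_{0}$.
If $|s-1|>\eta/(2\LL)$, then \eqref{logder} is trivial, because its left side and both main terms are $O(\LL)$.
So let $|s-1|\leq\eta/(2\LL)$.
As $|s-1|\geq 1/\LL$, it suffices to obtain the error term $O(\LL/\eta)$.
For the principal character,
\[
-\frac{L'}{L}(s,\chi_{0})=-\frac{\zeta'}{\zeta}(s)-\sum_{p\mid q}\frac{\log p}{p^{s}-1}=\frac{1}{s-1}+O(\log\LL).
\]
For $\chi\neq\chi_{0}$, every zero in \eqref{partial} other than $\beta$ has $|1-\rho|>\eta/\LL$.
Thus $|s_{1}-\rho|\leq 5|1-\rho|\leq 10|s-\rho|$ and $|s_{1}-s|\leq 2\Re(s_{1}-\rho)$.
By \eqref{partial} and \eqref{count},
\[
\sum_{\rho\neq\beta}\Big|\frac{1}{s-\rho}-\frac{1}{s_{1}-\rho}\Big|\leq 20\sum_{\rho}\Re\frac{1}{s_{1}-\rho}\ll\frac{\LL}{\eta}.
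\]
Subtract \eqref{partial} at $s_{1}$ from \eqref{partial} at $s$.
Since $(L'/L)(s_{1},\chi)$ and $1/(s_{1}-\beta)$ are also $O(\LL/\eta)$, we obtain \eqref{logder}.
\end{proof}

\subsection{Sieve weights}

One pair of weights serves for the whole proof.
It is supplied by the fundamental lemma in dimension $4$, whose hypothesis holds uniformly for the functions $h$ below by Mertens' theorem.

\begin{lem}[{\cite[Fundamental Lemma 6.3]{IK}}]\label{sieve}
There is an effective absolute constant $u>1$ with the following property.
If $z=D^{1/u}\geq 2$, there are real numbers $\xi_{d}^{\pm}$, supported on squarefree $d\leq D$ composed of primes $p<z$, with $\xi_{1}^{\pm}=1$ and $|\xi_{d}^{\pm}|\leq 1$, such that:
\begin{enumerate}
\item[(i)] the sums $\theta^{\pm}(n)=\sum_{d\mid n}\xi_{d}^{\pm}$ satisfy $\theta^{-}(n)\leq 0\leq\theta^{+}(n)$ if $n$ has a prime factor $p<z$, and equal $1$ otherwise;
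\item[(ii)] for every multiplicative $h$ with $0\leq h(p)\leq 1-(1-1/p)^{4}$,
\[
\sum_{d}\xi_{d}^{-}h(d)\geq 0.99\prod_{p<z}(1-h(p)),\qquad\sum_{d}\xi_{d}^{+}h(d)\leq 1.01\prod_{p<z}(1-h(p)).
\]
\end{enumerate}
\end{lem}

We fix these weights, noting that $\log z\gg\LL$.
Let $F(s)=\sum_{n}r(n)n^{-s}=\prod_{p}F_{p}(s)$ be a product of at most four factors, each equal to $\zeta(s)$ or to some $L(s,\chi)$.
Expanding $\theta^{\pm}$ and summing over the multiples of each $d$, we find that
\begin{equation}\label{euler}
\sum_{n}\frac{r(n)\theta^{\pm}(n)}{n^{s}}=F(s)\sum_{d}\xi_{d}^{\pm}\prod_{p\mid d}\big(1-F_{p}(s)^{-1}\big)\qquad(\sigma>1).
\end{equation}
Suppose in addition that $\log F(s)=\sum_{n}b(n)n^{-s}$ with all $b(n)\geq 0$.
Then $1\leq F_{p}(\sigma_{0})\leq(1-1/p)^{-4}$, so Lemma~\ref{sieve}(ii) gives
\begin{equation}\label{mass}
\sum_{n}\frac{r(n)\theta^{+}(n)}{n^{\sigma_{0}}}\leq 1.01\prod_{p\geq z}F_{p}(\sigma_{0})\leq 1.01\exp\Big(-\frac{1}{\log z}\,\frac{F'}{F}(\sigma_{0})\Big).
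\end{equation}
The last step uses $b(n)\leq b(n)\log n/\log z$ for $n\geq z$.

\subsection{Two mean-square estimates}

Put $U=qD$.
Writing $[d,e]$ for the least common multiple, we take as our mollifier
\[
M(s,\chi)=\sum_{d\leq D}\sum_{e\leq U}\xi_{d}^{+}\mu(e)\frac{\chi([d,e])}{[d,e]^{s}}.
\]

\begin{prop}\label{meansq}
Uniformly in $t$,
\begin{align}
\sum_{\chi}|M(s,\chi)|^{2}&\ll qD^{3}&&(\sigma\geq 1/2),\label{ms-half}\\
\sum_{\chi}|1-L(s,\chi)M(s,\chi)|^{2}&\ll 1&&(\sigma=\sigma_{0}).\label{ms-one}
\end{align}
\end{prop}

\begin{proof}
The polynomial $M$ has length at most $qD^{2}$, and its $m$th coefficient is at most $\tau_{2}(m)^{2}$ in absolute value.
By orthogonality and the Cauchy--Schwarz inequality, the left side of \eqref{ms-half} is at most
\[
\phi(q)(D^{2}+1)\sum_{m\leq qD^{2}}\frac{\tau_{2}(m)^{4}}{m}\ll qD^{3}.
\]

For \eqref{ms-one}, observe that $L(s,\chi)M(s,\chi)=\sum_{n}c(n)\chi(n)n^{-s}$, where
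\[
c(n)=\theta^{+}(n)\sum_{e\mid n,\ e\leq U}\mu(e).
\]
Thus $c(1)=1$, $c(n)=0$ for $1<n\leq U$, and $|c(n)|\leq 2^{\omega(n)}\theta^{+}(n)\leq\tau_{4}(n)^{1/2}\theta^{+}(n)$.
With $b$ running over the reduced classes, the left side of \eqref{ms-one} is therefore
\[
\phi(q)\sum_{b}\Big|\sum_{\substack{n>U\\ n\equiv b\mmod{q}}}\frac{c(n)}{n^{s}}\Big|^{2}
\leq\phi(q)\Big(\max_{b}\sum_{\substack{n>U\\ n\equiv b\mmod{q}}}\frac{\theta^{+}(n)}{n^{\sigma_{0}}}\Big)\sum_{n}\frac{\tau_{4}(n)\theta^{+}(n)}{n^{\sigma_{0}}},
\]
again by Cauchy--Schwarz.
The last sum is $O(1)$, by \eqref{mass} with $F=\zeta^{4}$.
In the other sum we expand $\theta^{+}$.
Only $d$ coprime to $q$ occur, and each confines $n$ to one class modulo $dq$.
Comparing with an integral and applying Lemma~\ref{sieve}(ii) with $h(d)=\chi_{0}(d)/d$, we get
\begin{align*}
\sum_{\substack{n>U\\ n\equiv b\mmod{q}}}\frac{\theta^{+}(n)}{n^{\sigma_{0}}}
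&=\sum_{(d,q)=1}\xi_{d}^{+}\Big(\frac{\LL U^{-1/\LL}}{dq}+O\Big(\frac{1}{U}\Big)\Big)\\
&\ll\frac{\LL}{q}\prod_{p<z,\ p\nmid q}\Big(1-\frac{1}{p}\Big)+\frac{D}{U}\ll\frac{1}{\phi(q)}.\qedhere
\end{align*}
\end{proof}

\section{A prime-detecting sum}

As in \cite{HB92,Bru}, we count primes on a logarithmic scale.
Fix a smooth function $f\geq 0$ of integral $1$, supported in $[2+\varepsilon-\delta,2+\varepsilon]$, and put
\[
w(y)=\frac{1}{y\LL}f\Big(\frac{\log y}{\LL}\Big),\qquad\Sigma=\phi(q)\sum_{n\equiv a\mmod{q}}\Lambda(n)w(n).
\]
The weight $w$ is supported in $[x/D,x]$.
Its Mellin transform $W$ is entire, with $W(1)=1$, and integration by parts shows that
\begin{equation}\label{W}
W(s)=\int f(v)q^{(s-1)v}\,dv\ll\frac{x^{\sigma-1}+(x/D)^{\sigma-1}}{(1+|s-1|\LL)^{6}}.
\end{equation}
In particular,
\begin{align}
\int_{(\sigma_{0})}|s-1|\LL^{2}\,|W(s)|\,|ds|&\ll 1,\label{W-one}\\
\int_{(\sigma)}|s|^{4}\,|W(s)|\,|ds|&\ll Dx^{-1/2}\qquad(1/2\leq\sigma\leq 1/2+1/\LL).\label{W-half}
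\end{align}
Write
\[
I(F)=\frac{1}{2\pi i}\int_{(\sigma_{0})}F(s)W(s)\,ds.
\]
By Mellin inversion, $I(F)=\sum_{n}a_{n}w(n)$ whenever $F(s)=\sum_{n}a_{n}n^{-s}$ converges absolutely at $\sigma_{0}$.

\begin{prop}\label{asymp}
We have $\Sigma=1-\chi_{1}(a)W(\beta)+O(1/\eta)$.
\end{prop}

\begin{proof}
By orthogonality, $\Sigma=\sum_{\chi}\overline{\chi}(a)I\big(-(L'/L)(s,\chi)\big)$.
For real $b\leq 1$ we have $I(1/(s-b))=W(b)$, as one sees from \eqref{W} on moving the contour far to the left.
Hence, by \eqref{logder} and \eqref{W-one}, the characters $\chi_{0}$ and $\chi_{1}$ contribute $1-\chi_{1}(a)W(\beta)+O(1/\eta)$.

To the other characters we apply \eqref{gallagher}, with $L=L(s,\chi)$ and $M=M(s,\chi)$.
On the line $\sigma=\sigma_{0}$, \eqref{logder} and \eqref{ms-one} give
\[
\sum_{\chi\neq\chi_{0},\chi_{1}}\Big|\frac{L'}{L}(1-LM)^{2}\Big|\ll\frac{|s-1|\LL^{2}}{\eta},
\]
so these terms contribute $O(1/\eta)$ by \eqref{W-one}.
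The terms $L'M(2-LM)$ are entire.
For $\sigma\geq 1/2+1/\LL$, GLH and Cauchy's estimate on a circle of radius $1/\LL$ give $|L|+|L'|\ll D|s|$.
Therefore, by \eqref{ms-half},
\[
\sum_{\chi\neq\chi_{0},\chi_{1}}|L'M(2-LM)|\ll D^{2}|s|^{2}\sum_{\chi}(1+|M|^{2})\ll qD^{5}|s|^{2}.
\]
We move their contour to $\sigma=1/2+1/\LL$.
By \eqref{W-half} they contribute $O(qD^{6}x^{-1/2})$, which is $O(1/\eta)$ by \eqref{Delta}.
\end{proof}

\section{\texorpdfstring{Proof of Theorem~\ref{main}}{Proof of Theorem 1.1}}\label{sec-proof}

There are $O(x^{1/2})$ prime powers $p^{k}\leq x$ with $k\geq 2$, and $\Lambda(n)w(n)\ll D/x$ for all $n$.
These prime powers thus contribute $O(qDx^{-1/2})=O(\Delta)$ to $\Sigma$.
To find a prime $p\equiv a\pmod q$ with $p\leq x$, it is therefore enough to prove
\begin{equation}\label{goal}
\Sigma\geq D\Delta.
\end{equation}
We take $\eta$ sufficiently large in terms of $\varepsilon$.
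Call the class $a$ \emph{exceptional} if the zero $\beta=1-\lambda/\LL$ exists, $\lambda<\eta^{-1/2}$, and $\chi_{1}(a)=1$.

\subsection{Non-exceptional case}

If $\beta$ exists, then $0<W(\beta)\leq e^{-2\lambda}$, since $f$ is supported in $[2,\infty)$.
So for a class that is not exceptional, Proposition~\ref{asymp} gives
\[
\Sigma\geq 1-\exp(-2\eta^{-1/2})-O(1/\eta)\geq\eta^{-1/2}.
\]
As $D\Delta\leq D^{-2}$, this proves \eqref{goal} for large $q$.

\subsection{Exceptional case}\label{sec-exc}

The function $r=\chi_{0}*\chi_{1}$ is multiplicative, with $0\leq r\leq\tau_{2}$ and $r\chi_{0}=r\chi_{1}=r$.
Define $g^{\pm}(1)=0$ and $g^{\pm}(n)=r(n)\theta^{\pm}(n)$ for $n>1$, so that $g^{+}\geq 0$.
We claim that
\begin{equation}\label{minorant}
\Lambda(n)\geq g^{-}(n)-(g^{+}*g^{+})(n)\qquad(n\leq x).
\end{equation}
If $n=1$ or $n$ has a prime factor below $z$, then $g^{-}(n)\leq 0$ and \eqref{minorant} is clear.
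Otherwise $\theta^{\pm}=1$ at every divisor of $n$.
If $n=n_{1}n_{2}$ with coprime $n_{1},n_{2}>1$, then $g^{-}(n)=g^{+}(n_{1})g^{+}(n_{2})\leq(g^{+}*g^{+})(n)$.
Finally, if $n=p^{k}$, then $k\leq\log x/\log z\ll 1$, so $g^{-}(n)\leq k+1\leq\log z\leq\Lambda(n)$.
This proves the claim.

Let $G^{\pm}(s,\chi)=\sum_{n}g^{\pm}(n)\chi(n)n^{-s}$.
By \eqref{minorant} and orthogonality,
\[
\Sigma\geq\sum_{\chi}\overline{\chi}(a)T(\chi),\qquad T(\chi)=I\big(G^{-}(s,\chi)-G^{+}(s,\chi)^{2}\big).
\]
The function $1+G^{\pm}(s,\chi)$ is given by \eqref{euler} with $F(s)=L(s,\chi)L(s,\chi\chi_{1})$.
The sum over $d$ in that formula is a Dirichlet polynomial.
It is $O(D)$ for $\sigma\geq 1/2$, since there $|1-F_{p}(s)^{-1}|\leq 3p^{-1/2}$ and so each product over $p\mid d$ is bounded.
Hence GLH gives
\begin{equation}\label{G}
G^{\pm}(s,\chi)\ll D^{3}|s|^{2}\qquad(\sigma\geq 1/2,\ |s-1|\geq 1/2).
\end{equation}
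If $\chi\neq\chi_{0},\chi_{1}$, then $G^{\pm}(s,\chi)$ is entire.
Moving the contour to $\sigma=1/2$ and using \eqref{W-half}, we get $T(\chi)\ll D^{7}x^{-1/2}=\Delta/q$.
Since $T(\chi_{1})=T(\chi_{0})$ and $\chi_{1}(a)=1$, it follows that
\begin{equation}\label{reduced}
\Sigma\geq 2\sum_{n}\big(g^{-}(n)-(g^{+}*g^{+})(n)\big)w(n)-O(\Delta).
\end{equation}

From now on let $F(s)=L(s,\chi_{0})L(s,\chi_{1})$, and put
\[
R=\frac{\phi(q)}{q}L(1,\chi_{1})\prod_{p<z}\Big(1-\frac{\chi_{0}(p)}{p}\Big)\Big(1-\frac{\chi_{1}(p)}{p}\Big)\gg\frac{L(1,\chi_{1})}{\LL^{3}}.
\]
By \eqref{euler}, $G^{\pm}(s,\chi_{0})$ is holomorphic apart from at most a simple pole at $s=1$.
Let $R^{\pm}$ be its residue.
Lemma~\ref{sieve}(ii), with $h(p)=1-F_{p}(1)^{-1}$, gives $R^{-}\geq 0.99R$ and $R^{+}\leq 1.01R$.
Moving the contour to $\sigma=1/2$ once more, we obtain from \eqref{G} and \eqref{W-half} that
\begin{equation}\label{linear}
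\sum_{n}g^{\pm}(n)w(mn)=I\big(m^{-s}G^{\pm}(s,\chi_{0})\big)=\frac{R^{\pm}}{m}+O\Big(\frac{D^{4}}{(mx)^{1/2}}\Big)=\frac{R^{\pm}+O(\Delta)}{m}
\end{equation}
for $1\leq m\leq q^{2}$.

We now use the smallness of $\lambda$.
By \eqref{logder},
\[
-\frac{F'}{F}(\sigma_{0})=\LL-\frac{\LL}{1+\lambda}+O\Big(\frac{\LL}{\eta}\Big)\ll\eta^{-1/2}\LL.
\]
The coefficients of $\log F$ are non-negative, so \eqref{mass} yields, for $\eta$ large,
\begin{equation}\label{sparse}
\sum_{m\leq q^{2}}\frac{g^{+}(m)}{m}\leq e^{2}G^{+}(\sigma_{0},\chi_{0})\leq e^{2}\big(1.01\exp(O(\eta^{-1/2}))-1\big)\leq 0.1.
\end{equation}
If $mn\leq x\leq q^{4}$, then one of $m,n$ is at most $q^{2}$.
Therefore \eqref{linear} and \eqref{sparse} give
\[
\sum_{n}(g^{+}*g^{+})(n)w(n)\leq 2\sum_{m\leq q^{2}}g^{+}(m)\sum_{n}g^{+}(n)w(mn)\leq 0.21R+O(\Delta).
\]
On the other hand, \eqref{linear} with $m=1$ gives $\sum_{n}g^{-}(n)w(n)\geq 0.99R-O(\Delta)$.
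Inserting both bounds in \eqref{reduced}, we conclude that
\begin{equation}\label{final}
\Sigma\geq R-O(\Delta).
\end{equation}

It remains to compare $R$ with $\Delta$.
Let $\chi^{*}$ be the primitive character inducing $\chi_{1}$.
Then $L(1,\chi_{1})\geq L(1,\chi^{*})\phi(q)/q$, so $R\gg L(1,\chi^{*})\LL^{-4}$.
If $\varepsilon>1$, we use the effective bound $L(1,\chi^{*})\gg q^{-1/2}$ given by Dirichlet's class number formula \cite[\S 6]{Dav}.
If $\varepsilon\leq 1$, we use Siegel's bound $L(1,\chi^{*})\gg_{\delta}q^{-\delta}$ \cite[\S 21]{Dav}.
In either case \eqref{Delta} shows that $R\gg D^{2}\Delta\LL^{-4}$, and \eqref{goal} follows from \eqref{final} for large $q$.
Every step other than Siegel's bound is effective in terms of the constants in GLH, so Theorem~\ref{main} is proved.\qed

\begin{rem}
According to the preprints \cite{OAb} and \cite[Corollary 2]{Gra}, there is an absolute $c>0$, effective in the latter, such that $(1-\beta)\log q^{*}\geq c$ for every real zero $\beta$ of the $L$-function of a real primitive character of conductor $q^{*}\geq 3$.
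Granting this, we have $\lambda\geq c$, and no class is exceptional once $\eta\geq c^{-2}$.
Then \S\ref{sec-exc} may be omitted, and $q(\varepsilon)$ is effective for all $\varepsilon>0$.
\end{rem}

\end{document}
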